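\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,bm,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\Cas}{\mathsf{C}}
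\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\lr}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Absolute convergence of the stabilized trace formula\\ for metaplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen Li's stabilization of the trace formula for the metaplectic covering of $\Sp(2n)$ over a number field. The invariant spectral side is shown to converge absolutely as a multiple integral, and the stabilization is extended to all smooth test functions of compact support. For the discrete part we also remove the support condition, up to the optimal rate of decay, which is dictated by the Weil representation. In terms of $L^p$-spaces, the range is exactly $p<4n/(4n-1)$. As the main step, we prove the trace class theorem and the absolute convergence theorem of Finis--Lapid--M\"uller for arbitrary finite central coverings of reductive groups.
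\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & \textbf{11F72}, 11F27, 11F70\\
\textbf{Keywords} & stable trace formula, metaplectic group, absolute convergence, trace class
\end{tabular}}

\tableofcontents

\section{Introduction}
Let $F$ be a number field with ring of ad\`eles $\A$, and let $W$ be a symplectic $F$-vector space of dimension $2n\geq 2$. Put $G:=\Sp(W)$. A non-trivial additive character of $F\backslash\A$ gives rise to the eightfold metaplectic covering
\[ 1\to\bm\mu_8\to\tG\to G(\A)\to 1, \]
which contains $G(F)$ as a discrete subgroup. One studies its genuine representations by means of anti-genuine test functions $f$. Such a function has a transfer $f^!$ to each elliptic endoscopic group
\[ G^!=\SO(2n'+1)\times\SO(2n''+1),\qquad n'+n''=n. \]

The trace formula for $\tG$ was stabilized by W.-W. Li \cite{Li21}, who then derived Arthur's multiplicity formula from it \cite{Li24}. The stabilized formula comes with three analytic restrictions.
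\begin{itemize}
\item Its spectral side is only an iterated sum. The question of absolute convergence is raised in \cite[\S 1]{Li13} and left open in \cite[\S 1.1]{Li21}.
\item The test functions must be finite under a maximal compact subgroup.
\item The test functions must have compact support.
\end{itemize}
In this article we lift the first two restrictions for the whole spectral side, and all three for its discrete part.

\subsection{The stabilized trace formula}
We follow the notation of \cite{Li21}. Let $V\supset V_{\mathrm{ram}}$ be a finite set of places, and let $f$ be a $\tK_V$-finite, compactly supported test function on $\tG_V$. The part of the invariant spectral side attached to an infinitesimal character $\nu$ is \cite[\S 13.5]{Li21}
\begin{equation}\label{eq:Inu}
I_\nu(f)=\sum_{M\in\cL(M_0)}\frac{|W^M_0|}{|W^G_0|}\sum_{\pi:\,\nu_\pi\mapsto\nu}a^{\tM}_{\disc}(\pi)\sum_{L\in\cL(M)}\int_{i\fa_M^{L,*}}r^{\tL}_{\tM}(c^V_\lambda)\,I_{\tL}(\pi^{\tL}_{V,\lambda},0,f)\dd\lambda .
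\end{equation}
Here $\pi=\pi_V\otimes c^V$ runs over the representations unramified outside $V$ in the discrete part of the trace formula for $\tM$, and $a^{\tM}_{\disc}(\pi)$ is its coefficient there. The factor $r^{\tL}_{\tM}$ is built from partial $L$-functions of the Satake parameter $c^V$, and $I_{\tL}$ is the invariant weighted character. The terms with $M=G$ form the discrete part $I_{\disc,\nu}=\sum_{c^V}I_{\disc,\nu,c^V}$. The main results of \cite[Theorems 1.2.2, 1.2.3]{Li21} read
\begin{align}
I_\nu(f)&=\sum_{\mathbf G^!}\iota(\tG,G^!)\,S^{G^!}_\nu(f^!),\label{eq:Li1}\\
I_{\disc,\nu,c^V}(f)&=\sum_{\mathbf G^!}\iota(\tG,G^!)\,S^{G^!}_{\disc,\nu,c^V}(f^!),\label{eq:Li2}
\end{align}
where $\mathbf G^!$ ranges over the elliptic endoscopic data. The full spectral side $I_{\spec}$ is obtained by summing first over those $\nu$ with $\|\Im\nu\|=t$, and then over $t\geq 0$.

\subsection{Main results}
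\begin{theorem}[\textit{infra.} Theorem \ref{thm:full}]\label{thm:A}
All terms of \eqref{eq:Inu} and \eqref{eq:Li1} extend by continuity to arbitrary smooth anti-genuine functions $f$ of compact support on $\tG_V$. The sum of \eqref{eq:Inu} over $\nu$ converges absolutely as a multiple integral, each series $S^{G^!}_{\spec}(f^!)=\sum_\nu S^{G^!}_\nu(f^!)$ converges absolutely, and
\[ I_{\spec}(f)=\sum_{\mathbf G^!}\iota(\tG,G^!)\,S^{G^!}_{\spec}(f^!). \]
\end{theorem}

To go beyond compact support, let $\Phi=\prod_v\Phi_v$ be the spherical function on $G(\A)$ with parameter $\varrho:=(n-\frac12,\dots,\frac12)$. It satisfies $0<\Phi\leq1$. Let $\mathscr C_\Phi(\tG)$ be the space of smooth anti-genuine functions on the ad\'elic group $\tG$, bi-invariant under some open compact subgroup at the finite places, all of whose two-sided derivatives are integrable against $\Phi$.

\begin{theorem}[\textit{infra.} Theorem \ref{thm:disc}, Proposition \ref{prop:sharp}]\label{thm:B}
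Every $f\in\mathscr C_\Phi(\tG)$ acts on the genuine discrete spectrum by a trace class operator, and
\[ I_{\disc}(f)=\sum_{\mathbf G^!}\iota(\tG,G^!)\,S^{G^!}_{\disc}(f^!), \]
both sides being absolutely convergent sums over the whole spectrum.

The weight is optimal on each $\tG_V$, where it is comparable to a finite sum of absolute values of matrix coefficients of the Weil representation. In particular, the action on the discrete spectrum extends continuously to the functions on $\tG_V$ with all derivatives in $L^p$ if and only if $p<4n/(4n-1)$.
\end{theorem}

For $f$ of non-compact support, $f^!$ is understood through its stable characters; see \S\ref{sec:end}. Both theorems rest on the next one, which involves no endoscopy.

\begin{theorem}[\textit{infra.} Theorem \ref{thm:covers}]\label{thm:C}
Let $\tG$ be any finite ad\'elic covering of a connected reductive $F$-group. Then the eigenvalue counting function of its discrete spectrum, at any fixed level, has polynomial growth. The spectral side of the non-invariant trace formula converges absolutely in trace norm, and is bounded by the $L^1$-norm of a derivative of the test function.
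\end{theorem}

For linear groups, the first assertion is the trace class theorem of M\"uller \cite{Mu89,Mu98} and Ji \cite{Ji98}. The second is the theorem of Finis--Lapid--M\"uller \cite{FLM11}, which builds on \cite{Mu02}; its twisted version is in \cite{MWa26}. We know of no earlier treatment of coverings. Invariant and stable trace formulas of linear groups are studied for test functions of non-compact support by Wong \cite{Wo21}; we do not use that work.

Two limitations should be noted. We do not remove the support condition for the terms $M\neq G$ of \eqref{eq:Inu}. On the stable side of Theorem \ref{thm:A}, absolute convergence is asserted for the sum over $\nu$ only.

Theorems \ref{thm:A} and \ref{thm:B} use \cite{Li21} and Arthur's classification \cite{Ar13} for odd orthogonal groups, and they inherit the inputs of those works. Among these is the weighted fundamental lemma in its non-split and nonstandard forms, which is proved in the recent preprint \cite{HD26}.

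\subsection{Strategy of the proof}
The proof in \cite{FLM11} takes as input the trace class theorem, bounds for global normalizing factors, and the rationality of local normalized operators. We proceed in a different order and obtain Theorem \ref{thm:C} from one induction on $\dim G$. From \cite{FL11,FLM11} we borrow the combinatorial formula which reduces everything to first derivatives in rank one. The induction has four steps.
\begin{enumerate}
\item For cuspidal data of corank one, the variation of the intertwining operator on the imaginary axis is bounded by the positivity in the Maass--Selberg relations. This idea goes back to Selberg.
\item For residual data, the operator is the restriction of a product of shifted cuspidal operators belonging to smaller groups. The restriction is not isometric, but a spectral radius argument gets around this, and Jensen's formula bounds the variation. No local normalizing factor is needed.
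\item The continuous terms of the trace formula are now under control, so the trace formula itself bounds the discrete spectrum. This takes the place of the count of iterated residues.
\item That bound counts the poles of the cuspidal operators. It yields the estimate off the imaginary axis which step 2 requires for the next larger group.
\end{enumerate}

Theorem \ref{thm:A} needs a local analogue of step 2 in addition. For Theorem \ref{thm:B}, we show that every exponent on the stable side lies in the convex hull of the Weyl orbit of $\varrho$, the half-sum of positive roots of $\SO(2n+1)$. The identity \eqref{eq:Li2} carries this bound to $\tG$, where it is smaller than the bound coming from the roots of $\Sp(2n)$. This is why $p$ can exceed $1$.

\subsection{Structure of this work}
In \S\ref{sec:prelim} we fix notation and state the results to be used. In \S\ref{sec:function} we prove three lemmas on matrix-valued functions of one variable. Theorems \ref{thm:C}, \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:covers}, \S\ref{sec:full} and \S\ref{sec:discrete}, respectively.

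\section{Preliminaries}\label{sec:prelim}
In this section and in \S\ref{sec:covers}, $G$ is any connected reductive $F$-group and $\tG\to G(\A)$ is an ad\'elic covering in the sense of \cite{Li14a}, possibly trivial. The theory of Eisenstein series in \cite{MW94} is written in this generality. Genuineness plays no role before \S\ref{sec:full}.

\subsection{General notations}
Fix a minimal Levi subgroup $M_0$ and a maximal compact subgroup $K$ in good position. The symbols $\cL(M)$, $\cP(M)$, $\fa_M^L$ and $A_{M,\infty}$ have their usual meaning, and we identify $\tG^1$ with $\tG/A_{G,\infty}$. A \emph{level} is an open compact subgroup $K_f$ of the finite-ad\'elic part of $\tG$ which is normal in $\tK$. A test function has level $K_f$ if it is bi-invariant under $K_f$.

The letter $X$ denotes a real parameter $\geq2$. We write $X^{O(1)}$ for a quantity bounded by $X^N$, where $N$ depends only on the covering and the level. The trace norm is $\|\cdot\|_1$.

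If $P,Q\in\cP(M)$ are adjacent along the reduced root $\alpha$, let $M_\alpha$ be the Levi subgroup generated by $M$ and $\pm\alpha$. Intertwining operators from $P$ to $Q$ are then functions of $z=\lr{\lambda,\alpha^\vee}$, and a prime denotes $\dd/\dd z$.

\subsection{The Laplacian}
Fix an invariant bilinear form on $\mathfrak g_\infty$ which is negative definite on the Lie algebra of $K_\infty$ and positive definite on its orthogonal complement. Let $\Cas$ and $\Cas_K\geq0$ be the Casimir operators of $\tG_\infty$ and $\tK_\infty$, and put
\[ \Delta:=1-\Cas+2\Cas_K. \]
This operator is elliptic, and $\Delta\geq1+\Cas_K$ in every unitary representation.

For $P\in\cP(M)$, let $\cI_P(\lambda)$ be the representation induced from $L^2_{\disc}(M(F)\backslash\tM^1)$ twisted by $\lambda\in\fa_{M,\CC}^*$, realized on a space independent of $\lambda$. Let $\cA_P(X)$ be the span of the $K_f$-fixed eigenvectors of $\cI_P(0,\Delta)$ with eigenvalue $\leq X$, and let $\cA_P^{\cusp}(X)$ be its cuspidal part. We use the following standard facts.

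\begin{itemize}
\item[($\Delta$1)] We have $\cI_P(\lambda,\Delta)=\cI_P(0,\Delta)-\lr{\lambda,\lambda}$, the pairing being bilinear. The global intertwining operator $M_{Q|P}(\lambda)$ maps $\cA_P(X)$ to $\cA_Q(X)$, and is unitary for imaginary $\lambda$.

\item[($\Delta$2)] Let $P'\supset P$ have Levi factor $M'$. By induction in stages, an element of $\cA_P(X)$ is a function on $\tK$ with values in the space $\cA_{P\cap M'}(X)$ for $\tM'$, at level $K_f\cap\tM'$. Indeed, parabolic induction subtracts a non-negative constant from $\Cas$, and $\Cas_{K\cap M'}\leq\Cas_K$. Only $\tK_\infty$-types with $\Cas_K\leq X$ occur in such a function.

\item[($\Delta$3)] If an irreducible unitary representation has a $\Delta$-eigenvalue $\leq X$, its infinitesimal character has norm $X^{O(1)}$. This holds because each element of $\mathcal U(\mathfrak g_\infty)$ is dominated by a power of $\Delta$, uniformly in unitary representations.

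\item[($\Delta$4)] For every $r$ there are $k\geq1$ and compactly supported functions $g_1\in C^r$, $g_2\in C^\infty$ on $\tG^1_\infty$ such that $g_1*\Delta^k+g_2$ is the Dirac measure at $1$; see \cite[\S 4]{Ar78}.
\end{itemize}

\begin{lemma}\label{lem:trunc}
Fix a sufficiently regular $T$, and let $\Lambda^T$ be Arthur's truncation operator. There are $C$ and $k$ such that $\sup|\Lambda^T\varphi|\leq C\|\Delta^k\varphi\|_{L^2}$ for every $K_f$-fixed smooth vector $\varphi$ in $L^2(G(F)\backslash\tG^1)$.
\end{lemma}
\begin{proof}
The automorphic kernel of a bounded function of compact support is $O(\|x\|^{r_0})$, where $r_0$ depends only on $G$ \cite[I.2.4]{MW94}. By ($\Delta$4), every $Y\in\mathcal U(\mathfrak g_\infty)$ therefore satisfies $|Y\varphi(x)|\leq C_Y\|x\|^{r_0}\|\Delta^{k_Y}\varphi\|_{L^2}$. By \cite[I.2.13]{MW94}, finitely many of these estimates bound $\sup|\Lambda^T\varphi|$.
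\end{proof}

\subsection{The spectral expansion}
The non-invariant trace formula is a distribution $J=\sum_\chi J_\chi$ on $\tG^1$, the sum being over cuspidal data \cite{Li14a}. For $\tK$-finite $f\in C_c^\infty(\tG^1)$, the main result of \cite{Li13} is
\begin{equation}\label{eq:fine}
J_\chi(f)=\sum_{M,L,s}\frac{|W_0^M|}{|W_0^G|}\,\bigl|\det(s-1\,|\,\fa_M^L)\bigr|^{-1}\int_{i\fa_L^{G,*}}\Tr\bigl(\cM_L(P,\lambda)M_{P|P}(s,0)\,\cI_P(\lambda,f)_\chi\bigr)\dd\lambda .
\end{equation}
Here $M\in\cL(M_0)$, $L\in\cL(M)$, $s\in W^L(M)_{\mathrm{reg}}$, and $P\in\cP(M)$ is arbitrary. The operator $\cM_L(P,\lambda)$ comes from the $(G,M)$-family $M_{Q|P}(\lambda)^{-1}M_{Q|P}(\lambda+\Lambda)$. The terms with $L=G$ constitute $I_{\disc}$. The term with $M=G$ is the trace of $f$ on the $\chi$-part of the discrete spectrum, and we write $R_{\disc}$ for the representation on the discrete spectrum.

\subsection{\texorpdfstring{$(G,M)$}{(G,M)}-families}
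\begin{proposition}[{\cite{FL11}, \cite[Theorem 2]{FLM11}}]\label{prop:FL}
Let $A_{Q|P}$, for $P,Q\in\cP(M)$, be operators between finite-dimensional Hilbert spaces, holomorphic near $\lambda\in i\fa_M^*$ and unitary on $i\fa_M^*$. Assume that $A_{R|Q}A_{Q|P}=A_{R|P}$, and that $A_{Q|P}$ depends only on $\lr{\cdot,\alpha^\vee}$ when $P$ and $Q$ are adjacent along $\alpha$. Let $\delta_\alpha$ be the maximum of $\|A'_{Q|P}\|$ over such pairs. Then the operator $A_L(P,\lambda)$ attached to the family $A_{Q|P}(\lambda)^{-1}A_{Q|P}(\lambda+\Lambda)$ satisfies
\[ \|A_L(P,\lambda)\|\leq C\sum_{\alpha_1,\dots,\alpha_m}\ \prod_{i=1}^m\delta_{\alpha_i}(\lr{\lambda,\alpha_i^\vee}). \]
The sum is over the tuples of reduced roots whose coroots project to a basis of $\fa_L^G$, and $C$ depends only on $G$.
\end{proposition}

The cited formula expresses $A_L(P,\lambda)$ as a linear combination of products of $m$ such first derivatives, interlaced with operators $A_{Q|P}(\lambda)$. It is stated in \cite{FLM11} for global intertwining operators, but it is a case of the algebraic identity of \cite{FL11} and uses only the properties listed above.

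We also need the scalar formula of \cite[\S 7]{Ar82}. Let $c_Q(\Lambda)=\prod_\alpha c_\alpha(\lr{\Lambda,\alpha^\vee})$, with the product over the reduced roots of $Q$ and $c_\alpha(0)=1$. Then
\begin{equation}\label{eq:scalar}
c_L^{L'}\ \text{ is a fixed linear combination of the products }\ \prod_i\bigl(c'_{\alpha_i}(0)+c'_{-\alpha_i}(0)\bigr),
\end{equation}
where $(\alpha_i)_i$ runs over the tuples of roots of $L'$ whose coroots project to a basis of $\fa_L^{L'}$. Moreover, $(cd)_L=\sum_{L'\in\cL(L)}c_L^{L'}d_{L'}$ for any other $(G,M)$-family $d$.

\section{Unitary meromorphic families}\label{sec:function}
This section is independent of automorphic forms. Its aim is to bound the variation of a unitary family on the imaginary axis.

By a \emph{family} we mean a meromorphic function $A$ on $\CC$, invertible at some point, whose values are operators between two Hilbert spaces of the same finite dimension. It is \emph{unitary} if $A(it)$ is unitary for all real $t$. In that case $A(z)^*=A(-\bar z)^{-1}$.

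\begin{definition}
Let $R>0$. Consider the nonzero holomorphic functions $g$ on the disc $|z|<R$ such that
\[ |g|\leq1,\qquad\|gA\|\leq1,\qquad\|gA^{-1}\|\leq1. \]
Define $h(A,R)$ to be the infimum, over these $g$, of the mean value of $-\log|g|$ on the disc.
\end{definition}

This is a local form of Nevanlinna's characteristic. It is unchanged by inversion, and subadditive under products, tensor products and orthogonal sums. Since $-\log|g|\geq0$, we also have
\begin{equation}\label{eq:shift}
h\bigl(z\mapsto A(az+b),R\bigr)\leq\Bigl(\frac{R'}{|a|R}\Bigr)^2h(A,R')\qquad\text{for }a\neq0,\ R'\geq|a|R+|b|.
\end{equation}

\begin{lemma}\label{lem:inner}
Let $A$ be a unitary family of endomorphisms, holomorphic with $\|A\|\leq1$ on $\Re z\geq0$. Then
\[ h(A,R)\leq9B,\qquad\text{where }B:=\int_{-3R}^{3R}\bigl|\Tr(A^{-1}A')(it)\bigr|\dd t. \]
\end{lemma}
\begin{proof}
Put $D=\det A$. The singular values of $A(z)$ are all $\leq1$ when $\Re z\geq0$, and all $\geq1$ when $\Re z\leq0$. Hence $\|A^{\pm1}\|\leq\max(|D|,|D|^{-1})$, and it suffices to bound $h(D,R)$.

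By Nevanlinna's factorization \cite[Theorem 9]{dB68}, $D$ is $e^{-az}$, with $a\geq0$, times a Blaschke product over its zeros $\zeta$ in $\Re z>0$. Thus
\[ |D(z)|=e^{-a\Re z}\prod_\zeta\frac{|z-\zeta|}{|z+\bar\zeta|},\qquad B=\int_{-3R}^{3R}\Bigl(a+\sum_\zeta\frac{2\Re\zeta}{|it-\zeta|^2}\Bigr)\dd t. \]
A zero with $|\zeta|\leq2R$ contributes at least $4\arctan\frac12>1$ to $B$, so there are at most $B$ of these. A zero with $|\zeta|>2R$ contributes at least $\frac{48}{25}R\Re\zeta/|\zeta|^2$ to $B$, and for $|z|<R$ the logarithm of its factor is at most $8R\Re\zeta/|\zeta|^2$ in absolute value. The latter zeros and $e^{-az}$ together change $\log|D|$ by at most $5B$ on the disc. We may therefore take
\[ g(z)=e^{-5B}\prod_{|\zeta|\leq2R}\frac{(z-\zeta)(z+\bar\zeta)}{9R^2}. \]
For any $w$, the mean of $-\log(|z-w|/3R)$ over the disc is at most $\log3+\frac12<2$. So the mean of $-\log|g|$ is at most $9B$.
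\end{proof}

\begin{lemma}\label{lem:variation}
Let $U:E\to E'$ be a unitary family with $\dim E=d$, and let $A$ be another family. Suppose that $A(z)\,j=j'\,U(z)$, where $j$ and $j'$ are injective linear maps independent of $z$, not necessarily isometric. Then, with an absolute constant $C$,
\[ \int_{-R}^R\|U'(it)\|\dd t\leq Cd^2\bigl(1+h(A,4R)\bigr). \]
\end{lemma}
\begin{proof}
The number $\|U(z)\|^2$ is the spectral radius of $U(z)^*U(z)=U(-\bar z)^{-1}U(z)$. Through $j$, this operator is conjugate to a restriction of $A(-\bar z)^{-1}A(z)$. Hence
\[ \|U(z)\|^2\leq\|A(-\bar z)^{-1}\|\,\|A(z)\|. \]
Take $g$ as in the definition of $h(A,4R)$, and let $B$ be the mean of $-\log|g|$. Put $g_0(z)=g(z)\overline{g(-\bar z)}$. Then $|g_0|\leq1$, and both $g_0(z)U(z)$ and $g_0(z)U(-\bar z)^*$ are holomorphic of norm $\leq1$ on $|z|<4R$.

Fix orthonormal bases. On $i\R$, the real or imaginary part of a matrix entry of $U$ is the restriction of a meromorphic function $u$ with $|g_0u|\leq1$, and it takes values in $[-1,1]$. We may assume that $u$ is not constant. Choose $z_1$ with $|z_1|<R/2$ and $-\log|g_0(z_1)|\leq128B$.

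For $y\in[-1,1]$, let $N(y)$ be the number of solutions of $u=y$ on $[-iR,iR]$. Apply Jensen's formula to $g_0\cdot(u-y)$ on the discs of radii $3R/2$ and $3R$ about $z_1$. It gives
\[ N(y)\log2\leq\log2+128B-\log|u(z_1)-y|. \]
The total variation of $u$ on $[-iR,iR]$ equals $\int_{-1}^1N(y)\dd y$, which is thus $O(1+B)$. Now sum over the matrix entries.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $S(t)$ be a smooth path of unitary operators on a space of dimension $d$, and write $\dd S/\dd t=-iS\Theta$. Put $\Im S=(S-S^*)/2i$. Assume that $\Omega(t):=\Theta(t)-t^{-1}\Im S(t)$ is positive semi-definite for $t\neq0$. Then
\[ \int_{-R}^R\|\Theta\|_1\dd t\leq2\pi d+2\int_{-R}^R\Tr\Omega\dd t. \]
\end{lemma}
\begin{proof}
For $\epsilon>0$, consider the function $k(e^{i\theta})=\sin\theta/\sqrt{\sin^2\theta+\epsilon^2}$ on the circle. It has mean zero, so $k=\partial_\theta\ell$ for a smooth function $\ell$ on the circle, whose oscillation is at most $\pi$. Fourier expansion gives $\frac{\dd}{\dd t}\Tr\ell(S)=-\Tr(k(S)\Theta)$. The integral of $\Tr(k(S)\Theta)$ over any interval is therefore at most $\pi d$ in absolute value. Also $|\Tr(k(S)\Omega)|\leq\Tr\Omega$.

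Integrate $t^{-1}\Tr(k(S)\Im S)=\Tr(k(S)\Theta)-\Tr(k(S)\Omega)$ over $t>0$ and over $t<0$ separately, and let $\epsilon\to0$. We obtain
\[ \int_{-R}^R|t|^{-1}\|\Im S\|_1\dd t\leq2\pi d+\int_{-R}^R\Tr\Omega\dd t. \]
The assertion follows from $\Theta=\Omega+t^{-1}\Im S$.
\end{proof}

\section{Absolute convergence for coverings}\label{sec:covers}
The goal of this section is the following statement. Part (c) is included in order to make the induction work.

\begin{theorem}\label{thm:covers}
Fix a covering $\tG$ and a level $K_f$.
\begin{itemize}
\item[(a)] For every semi-standard parabolic subgroup $P$, including $P=G$, we have $\dim\cA_P(X)=X^{O(1)}$.
\item[(b)] For adjacent $P$ and $Q$, we have $\int_{-X}^X\bigl\|M'_{Q|P}(it)|_{\cA_P(X)}\bigr\|\dd t=X^{O(1)}$.
\item[(c)] For adjacent $P$ and $Q$, we have $h\bigl(M_{Q|P}|_{\cA^{\cusp}_P(X)},X\bigr)=X^{O(1)}$.
\item[(d)] There are $C$ and $k$ such that, for all $M,L,s$ as in \eqref{eq:fine} and all smooth $f$ of level $K_f$ on $\tG^1$ with integrable derivatives,
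\[ \int_{i\fa_L^{G,*}}\bigl\|\cM_L(P,\lambda)M_{P|P}(s,0)\,\cI_P(\lambda,f)\bigr\|_1\dd\lambda\leq C\sup_\lambda\|\cI_P(\lambda,\Delta^k*f)\|\leq C\|\Delta^k*f\|_{L^1}. \]
\end{itemize}
\end{theorem}

We argue by induction on $\dim G$, assuming the theorem for all proper Levi subgroups at all levels. By ($\Delta$2), part (a) holds for $P\neq G$. The operator $M_{Q|P}$ is induced from $\tM_\alpha$, so ($\Delta$2) also gives (b) and (c) unless $M_\alpha=G$. It remains to prove (b) and (c) for maximal $M$, part (a) for $P=G$, and (d). If $G$ has no proper Levi subgroup, only \S\ref{sec:traceclass} is needed.

\subsection{Cuspidal data of corank one}\label{sec:cusp}
Let $M$ be maximal, and consider the one or two standard parabolic subgroups $P$ whose Levi factor is conjugate to $M$. Let $\varpi_P$ be the positive unit vector in $\fa_P^{G,*}$. Choose a sufficiently regular $T$ fixed by the opposition involution, so that $a:=\lr{\varpi_P,T}$ does not depend on $P$. Put
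\[ E:=\bigoplus_P\cA_P^{\cusp}(X),\qquad d:=\dim E=X^{O(1)}. \]
For $\varphi\in E$, let $\mathrm{Eis}(\varphi,z)$ be the sum of the Eisenstein series of its components at the parameters $z\varpi_P$. Let $M(z)\in\operatorname{End}(E)$ be the sum of the operators $M(w,z\varpi_P)$ over the non-trivial Weyl elements $w$. This is a unitary family.

The operators $M_{Q|P}$ attached to $M$ are blocks of $M(z)$, up to fixed unitary identifications, a rescaling of $z$, and a factor $e^{cz}$ with $c\in\R$ fixed. So for cuspidal data it suffices to prove (b) and (c) for $M(z)$.

Put $S(z):=e^{-2az}M(z)$. Let $z=x+it$ be a regular point with $x>0$ and $t\neq0$. Up to a positive normalizing constant, the Maass--Selberg relation \cite[IV.2.3]{MW94} reads
\begin{equation}\label{eq:MS}
e^{-2ax}\|\Lambda^T\mathrm{Eis}(\varphi,z)\|^2=\frac{\|\varphi\|^2-\|S(z)\varphi\|^2}{2x}-\frac{\Im\lr{S(z)\varphi,\varphi}}{t}.
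\end{equation}
Let $x\to0$, and put $\Theta(t)=-(S^{-1}S')(it)$ and $\Omega(t)=\Theta(t)-t^{-1}\Im S(it)$. We obtain $\lr{\Omega(t)\varphi,\varphi}=\|\Lambda^T\mathrm{Eis}(\varphi,it)\|^2$. In particular, Lemma \ref{lem:phase} applies to $t\mapsto S(it)$.

To bound $\Omega$, take a smooth function $u:(-X,X)\to E$ of compact support and form $\varphi_u=\int\mathrm{Eis}(u(t),it)\dd t$. By Langlands' spectral decomposition \cite[VI.2]{MW94} and ($\Delta$1),
\[ \|\Delta^k\varphi_u\|_{L^2}\leq C(X+X^2)^k\|u\|_{L^2}. \]
Lemma \ref{lem:trunc} gives $|\Lambda^T\varphi_u(y)|\leq X^{O(1)}\|u\|_{L^2}$ at every point $y$. By duality, for an orthonormal basis $(e_j)_j$ of $E$,
\[ \int_{-X}^X\sum_j|\Lambda^T\mathrm{Eis}(e_j,it)(y)|^2\dd t=X^{O(1)},\qquad\text{uniformly in }y. \]
Since $G(F)\backslash\tG^1$ has finite volume, integrating over $y$ yields $\int_{-X}^X\Tr\Omega=X^{O(1)}$. By Lemma \ref{lem:phase},
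\begin{equation}\label{eq:Theta}
\int_{-X}^X\|\Theta(t)\|_1\dd t=X^{O(1)}.
\end{equation}
As $\|M'(it)\|\leq2a+\|\Theta(t)\|$, this proves (b) on the cuspidal part.

\subsection{Residual data}
Keep $M$ maximal, and let $Q$ be opposite to $P\in\cP(M)$. Decompose the discrete spectrum of $\tM$ into irreducible subspaces $\pi$, each of them cuspidal or orthogonal to the cusp forms. Accordingly, $\cA_P(X)$ is the orthogonal sum of $X^{O(1)}$ nonzero subspaces $E_P(\pi)$, and $M_{Q|P}$ maps $E_P(\pi)$ to $E_Q(\pi)$. It suffices to treat one non-cuspidal $\pi$. Let $U$ be the restriction of $M_{Q|P}$ to $E_P(\pi)$.

Choose a parabolic subgroup $R\subsetneq M$ which is minimal among those along which $\pi$ has a nonzero constant term, and let $M_R$ be its Levi factor. That constant term is cuspidal. Take the leading coefficient belonging to one exponent $\xi\in\fa_{R,\CC}^{M,*}$, and project onto a suitable irreducible cuspidal representation $\sigma$ of $\tM_R^1$. This gives an embedding of $\pi$ into the representation of $\tM$ induced from $\sigma_\xi$. Now $\xi$ is the restriction to the Lie algebra of $A_{M_R,\infty}$ of a representative of the infinitesimal character of $\pi$. Thus $\|\xi\|=X^{O(1)}$ by ($\Delta$2) and ($\Delta$3).

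Let $P(R)\subset P$ and $Q(R)\subset Q$ be the parabolic subgroups which intersect $M$ in $R$. By induction in stages and ($\Delta$1), we obtain injections
\[ j:E_P(\pi)\to\cA^{\cusp}_{P(R)}(X'),\qquad j':E_Q(\pi)\to\cA^{\cusp}_{Q(R)}(X'),\qquad X':=X+\|\xi\|^2. \]
Take $\varpi\in\fa_M^{G,*}$ with $\lr{\varpi,\alpha^\vee}=1$, and put $A(z):=M_{Q(R)|P(R)}(\xi+z\varpi)$. For $\Re z\gg0$, both $U(z)$ and $A(z)$ are given by integration over the unipotent radical of $Q$, and this integral is functorial in the inducing representation. Hence $A(z)j=j'U(z)$, and the identity persists by meromorphic continuation.

The operator $A(z)$ is a product of boundedly many rank one operators on cuspidal spaces. They are attached to roots $\beta$ of $A_{M_R}$ which do not vanish on $A_M$, and are evaluated at $\lr{\xi,\beta^\vee}+z\lr{\varpi,\beta^\vee}$, where $\lr{\varpi,\beta^\vee}\neq0$. Since $\dim\fa_R^G\geq2$, each group $(M_R)_\beta$ is a proper Levi subgroup of $G$. The inductive hypothesis (c) and \eqref{eq:shift} give $h(A,4X)=X^{O(1)}$. Lemma \ref{lem:variation} now completes the proof of (b).

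\subsection{The discrete spectrum}\label{sec:traceclass}
We first prove (d) for $M\neq G$. Apply Proposition \ref{prop:FL} to the spaces $\cA_P(X)$. For each tuple occurring there, the $\lr{\lambda,\alpha_i^\vee}$ are linear coordinates on $i\fa_L^{G,*}$. Hence (a) and (b) give
\begin{equation}\label{eq:ML}
\int_{\|\lambda\|\leq X}\bigl\|\cM_L(P,\lambda)|_{\cA_P(X)}\bigr\|_1\dd\lambda=X^{O(1)}.
\end{equation}
Write $\cI_P(\lambda,f)=\cI_P(\lambda,\Delta)^{-k}\cI_P(\lambda,\Delta^k*f)$. The operators $\cM_L(P,\lambda)$ and $M_{P|P}(s,0)$ preserve the eigenspaces of $\Delta$, and the second is unitary. Split the integral in (d) into the parts where the eigenvalue of $\cI_P(\lambda,\Delta)$ lies in $[X/2,X)$, for $X=2,4,8,\dots$. By ($\Delta$1) and \eqref{eq:ML}, each part is at most
\[ X^{O(1)}(X/2)^{-k}\sup_\lambda\|\cI_P(\lambda,\Delta^k*f)\|. \]
The sum over $X$ converges when $k$ is large.

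Next, let $g$ be a smooth $\tK$-finite function of level $K_f$, supported in a fixed compact set. Put $f=g*g^*$ and sum \eqref{eq:fine} over $\chi$. The terms with $M=G$ are non-negative, and add up to the squared Hilbert--Schmidt norm of $R_{\disc}(g)$. The other terms have just been bounded, and $J$ is a distribution. Consequently, for some $r$,
\[ \|R_{\disc}(g)\|_{\mathrm{HS}}^2\leq|J(f)|+C\|\Delta^k*f\|_{L^1}\leq C'\|g\|^2_{C^r}. \]
By approximation and Fatou's lemma, $R_{\disc}(g)$ is Hilbert--Schmidt for every compactly supported $g$ of class $C^r$ and level $K_f$.

Take $g_1$, $g_2$ and a new $k$ from ($\Delta$4), and tensor $g_1$ and $g_2$ with the idempotent of $K_f$. A unit vector $u\in\cA_G(X)$ with $\Delta u=xu$ satisfies $u=x^kR_{\disc}(g_1)u+R_{\disc}(g_2)u$. Summing over an orthonormal eigenbasis,
\[ X^{-2k}\dim\cA_G(X)\leq2\|R_{\disc}(g_1)\|^2_{\mathrm{HS}}+2\|R_{\disc}(g_2)\|^2_{\mathrm{HS}}. \]
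This proves (a). The splitting argument above then gives (d) for $M=G$.

\subsection{End of the induction}
It remains to prove (c). Return to the notation of \S\ref{sec:cusp}. By \cite[IV.3.11]{MW94}, the poles $z_1,\dots,z_N$ of $M(z)$ in $\Re z>0$ are real, simple and finite in number. Each of them gives a nonzero square-integrable residue of $\mathrm{Eis}(\varphi,z)$ for some $\Delta$-eigenvector $\varphi\in E$, and this residue lies in $\cA_G(X)$ by ($\Delta$1). Residues at distinct poles have distinct cuspidal exponents, so they are linearly independent. Part (a) gives $N=X^{O(1)}$. Put
\[ p(z):=\prod_{j=1}^N\frac{z-z_j}{z+z_j},\qquad A(z):=p(z)S(z). \]
Then $A$ is a unitary family, holomorphic on $\Re z\geq0$.

We claim that $\|A\|\leq1$ on this half-plane. The positivity of \eqref{eq:MS} gives $\|A(x+it)\|\leq1+2x/|t|$. For real $x_0\geq2$, on the circle $|z-x_0|=1$ we have $|(z-x_0)^2-1|=2|\Im z|$. The maximum principle applied to $((z-x_0)^2-1)A(z)$ shows that $\|A(z)\|=O(x_0)$ for $|z-x_0|\leq\frac12$. Hence $\|A(z)\|=O(1+|z|)$ on the half-plane, with a constant that may depend on $X$. The claim follows from the Phragm\'en--Lindel\"of principle.

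We have $\int_\R|p'/p|(it)\dd t=2\pi N$. Lemma \ref{lem:inner}, together with \eqref{eq:Theta} for $3X$ in place of $X$, shows that $h(p,X)$ and $h(A,X)$ are $X^{O(1)}$. Since $M(z)=e^{2az}p(z)^{-1}A(z)$ and $h(e^{2az},X)\leq2aX$, part (c) follows. This completes the proof of Theorem \ref{thm:covers}.\qed

\section{Stabilization for test functions of compact support}\label{sec:full}
In this section, $\tG$ is either a group of metaplectic type, that is, a product of general linear groups with a metaplectic group, or a product of general linear groups and split odd orthogonal groups with the trivial covering. This class is closed under passage to Levi subgroups and to elliptic endoscopic groups.

Fix $V\supset V_{\mathrm{ram}}$. Levels are taken to be products over the finite places, equal to $K_v$ outside $V$. Let $\mathcal D(\tG_V)$ be the space of all smooth anti-genuine functions of compact support on $\tG_V$, and let $\cI(\tG_V)$ be its quotient by the functions whose orbital integrals vanish. The $\tK_V$-finite pure tensors span a dense subspace $\mathcal H(\tG_V)$ of $\mathcal D(\tG_V)$. For $f\in\mathcal H(\tG_V)$, put
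\begin{equation}\label{eq:p}
p^{\tG}(f):=\sum_M\sum_\pi\sum_{L\in\cL(M)}\int_{i\fa_M^{L,*}}\bigl|a^{\tM}_{\disc}(\pi)\,r^{\tL}_{\tM}(c^V_\lambda)\,I_{\tL}(\pi^{\tL}_{V,\lambda},0,f)\bigr|\dd\lambda,
\end{equation}
where $\pi$ is as in \eqref{eq:Inu}, with no condition on its infinitesimal character.

\begin{theorem}\label{thm:full}
\begin{itemize}
\item[(i)] The weighted characters in \eqref{eq:p} extend continuously to $\mathcal D(\tG_V)$, and $p^{\tG}$ is a finite continuous seminorm on $\cI(\tG_V)$.
\item[(ii)] If $\tG$ is of metaplectic type, then for each $\mathbf G^!$ the functionals $f\mapsto S^{G^!}_\nu(f^!)$ extend continuously to $\mathcal D(\tG_V)$, and $\sum_\nu|S^{G^!}_\nu(f^!)|$ is a continuous seminorm. The identity \eqref{eq:Li1} and its sum over all $\nu$ hold for every $f\in\mathcal D(\tG_V)$.
\end{itemize}
\end{theorem}

We first prove (i) with $J_{\tL}$ in place of $I_{\tL}$, and then pass to invariant and stable distributions by induction.

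\subsection{Local intertwining operators}
Let $v\in V$ and let $\pi_v$ be an irreducible unitary genuine representation of $\tM_v$. The standard operators $J_{Q|P}(\pi_{v,\lambda})$ and the $\mu$-functions are as in \cite{Li12}. Thus $\mu_{Q|P}=\prod_\alpha\mu_\alpha$, we have $J_{P|Q}J_{Q|P}=\mu_{Q|P}^{-1}$, and $J_{Q|P}^*=J_{P|Q}$ for imaginary $\lambda$. Near a generic imaginary $\lambda$, take the positive square roots of the $\mu_\alpha$ and put
\[ U_{Q|P}:=\mu_{Q|P}^{1/2}J_{Q|P}. \]
These operators satisfy the hypotheses of Proposition \ref{prop:FL}. Let $E_{P,v}(X)$ be the subspace of $I_P(\pi_v)$ fixed by the level if $v$ is finite, and the span of the $\Delta$-eigenvectors with eigenvalue $\leq X$ if $v$ is Archimedean.

\begin{lemma}\label{lem:local}
Uniformly in $\pi_v$, we have $\dim E_{P,v}(X)=X^{O(1)}$ and, for adjacent $P$ and $Q$,
\[ \int_{-X}^X\bigl\|U'_{Q|P}(it)|_{E_{P,v}(X)}\bigr\|\dd t=X^{O(1)}. \]
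\end{lemma}
\begin{proof}
We may assume $E_{P,v}(X)\neq0$. Write $U=U_{Q|P}$. The tensor square $U\otimes U=J_{Q|P}\otimes J_{P|Q}^{-1}$ is a unitary meromorphic family. Since $U^{-1}U'$ is Hermitian on $i\R$, we have $\|(U\otimes U)'\|=2\|U'\|$ there. So it suffices to treat $U\otimes U$.

Let $v$ be finite. Then $\pi_v$ embeds in a representation induced from an unramified twist of a supercuspidal representation, which can be taken from a finite list depending on the level. This bounds the dimension. The intertwining operators for the list are finitely many rational functions of the twist. By functoriality, the entries of $U\otimes U$ are rational functions of bounded degree in $q_v^{-cz}$, for a fixed $c>0$. Their real and imaginary parts on $i\R$ are either constant or take each value boundedly many times in a period. They lie in $[-1,1]$, so their variation on $[-iX,iX]$ is $O(X)$.

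Let $v$ be Archimedean. By Casselman's theorem, $\pi_v$ embeds in a principal series. Its parameter has size $X^{O(1)}$ by ($\Delta$2) and ($\Delta$3). A $\tK_v$-type $\tau$ occurs at most $\dim\tau$ times in a principal series, which bounds the dimension.

The group being split, $U\otimes U$ is the restriction of a family $A$ made of boundedly many rank one operators and their inverses, for $\SL(2,F_v)$ or its double covering. We take $A$ on the $\tK_v$-types with $\Cas_K\leq X$. By the classical formulas, each rank one operator is diagonal in orthonormal bases. Its entries are constants of fixed modulus times quotients of four factors $\Gamma(az+b)$, where $a\neq0$ lies in a fixed finite set and $|b|=X^{O(1)}$.

The function $1/\Gamma$ is entire, takes the value $1$ at $1$, and is bounded by $e^B$ with $B=O(R^2)$ on the disc $|w-1|<R$, for $R\geq1$. Taking $g=e^{-2B}/\Gamma$ and using the subharmonicity of $\log|g|$, we get $h(\Gamma(1+\cdot),R)=O(R^2)$. By \eqref{eq:shift} and subadditivity, $h(A,4X)=X^{O(1)}$. Now apply Lemma \ref{lem:variation}.
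\end{proof}

\subsection{Global weighted characters}
For $\pi$ as in \eqref{eq:p}, let $E_P(\pi,X)\subset I_P(\pi_V)$ be spanned by the vectors fixed by the level with $\Delta$-eigenvalue $\leq X$. Denote by $\cM_L(\pi_{V,\lambda},P)$ the operator attached to the $(G,M)$-family
\[ \mu_{Q|P}(\pi_{V,\lambda})^{-1}\mu_{Q|P}(\pi_{V,\lambda+\Lambda/2})\,J_{Q|P}(\pi_{V,\lambda})^{-1}J_{Q|P}(\pi_{V,\lambda+\Lambda}). \]
By \cite[\S 8.2, \S 13.1]{Li21} and induction in stages,
\begin{equation}\label{eq:JL}
J_{\tL}(\pi^{\tL}_{V,\lambda},0,f)=\int_{i\fa_L^*}\Tr\bigl(\cM_L(\pi_{V,\lambda+\xi},P)\,I_P(\pi_{V,\lambda+\xi},f)\bigr)\dd\xi .
\end{equation}

\begin{lemma}\label{lem:three}
Let $\pi$ range over the representations with $E_P(\pi,X)\neq0$, and let $\lambda\in i\fa_M^{L,*}$. The following are all $X^{O(1)}$, uniformly in $\pi$ and, in the last case, in $\lambda$ with $\|\lambda\|\leq X$:
\[ \sum_\pi|a^{\tM}_{\disc}(\pi)|,\qquad\int_{\|\lambda\|\leq X}|r^{\tL}_{\tM}(c^V_\lambda)|\dd\lambda,\qquad\int_{\xi\in i\fa_L^*,\ \|\xi\|\leq X}\bigl\|\cM_L(\pi_{V,\lambda+\xi},P)|_{E_P(\pi,X)}\bigr\|_1\dd\xi . \]
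\end{lemma}
\begin{proof}
The operators $M_{P|P}(s,0)$ are unitary. So $|a^{\tM}_{\disc}(\pi)|$ is bounded by a constant times the total multiplicity of $\pi$ in the representations of $\tM$ induced from the discrete spectra of its Levi subgroups $\tM_1$. The first bound follows from Theorem \ref{thm:covers}(a).

For the third, let $U_{Q|P}$ now denote the tensor product of the local operators over $V$. At a generic point, the family defining $\cM_L$ is $U_{Q|P}(\lambda)^{-1}U_{Q|P}(\lambda+\Lambda)$ times a scalar family of the type considered in \eqref{eq:scalar}. The factors of that scalar family are $1$ or of the form
\[ \zeta\longmapsto\frac{\mu_\alpha(z+\zeta/2)}{\mu_\alpha(z)^{1/2}\mu_\alpha(z+\zeta)^{1/2}}, \]
so their derivatives vanish at $\zeta=0$. By \eqref{eq:scalar} and the product formula following it, the scalar family does not affect $\cM_L$. Apply Proposition \ref{prop:FL} and Lemma \ref{lem:local}.

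For the second, recall from \cite[\S 13.3]{Li21} that $r^{\tL}_{\tM}$ comes from the scalar family with factors $c_\alpha(\zeta)=r_\alpha(z+\zeta/2)/r_\alpha(z)$, where $z=\lr{\lambda,\alpha^\vee}$ and $r_\alpha$ is the product of the Gindikin--Karpelevich factors outside $V$. We have $r_{-\alpha}(z)=\overline{r_\alpha(\bar z)}$. Hence at $z=it$,
\[ c'_\alpha(0)+c'_{-\alpha}(0)=\Re\frac{r'_\alpha}{r_\alpha}(it)=\frac{\dd}{\dd t}\arg r_\alpha(it). \]
By \eqref{eq:scalar}, it suffices to bound the integral over $[-X,X]$ of the absolute value of this derivative.

Take $P$ and $Q$ adjacent along $\alpha$. Up to a positive constant, the operator $N:=r_\alpha\bigotimes_{v\in V}J_{Q|P}(\pi_v)$ on $E_P(\pi,X)$ is the restriction of a global intertwining operator for the discrete spectrum of some $\tM_1$. That operator is a product of boundedly many unitary operators of rank one. So $\int_{-X}^X\|N'(it)\|\dd t=X^{O(1)}$ by Theorem \ref{thm:covers}(b). On $i\R$ we have $N=e^{i\arg r_\alpha}U_{Q|P}$, both operators being unitary. Therefore
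\[ \Bigl|\frac{\dd}{\dd t}\arg r_\alpha(it)\Bigr|\leq\|N'(it)\|+\|U'_{Q|P}(it)\|, \]
and Lemma \ref{lem:local} concludes the proof.
\end{proof}

Define $q^{\tG}(f)$ as in \eqref{eq:p}, with $J_{\tL}$ in place of $I_{\tL}$. Insert \eqref{eq:JL} and split according to the eigenvalue of $I_P(\pi_{V,\lambda+\xi},\Delta)$, as in \S\ref{sec:traceclass}. The part where this eigenvalue lies in $[X/2,X)$ is at most $X^{O(1)}(X/2)^{-k}\|\Delta^k*f\|_{L^1}$, by Lemma \ref{lem:three}. Hence, for $k$ large and $f$ of a given level,
\begin{equation}\label{eq:q}
q^{\tG}(f)\leq C\|\Delta^k*f\|_{L^1}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:full}}
For a Levi subgroup $S$, let $\phi_{\tS}$ be Arthur's map, defined by tempered weighted characters. Fix $b\in C_c^\infty(\fa_S)$ equal to $1$ near $0$, and write $\phi_{\tS}(f)^b$ for the product of $\phi_{\tS}(f)$ with $b\circ H_S$. If $f$ is $\tK_V$-finite, then $\phi_{\tS}(f)^b$ is represented by a compactly supported function which is finite under the maximal compact subgroup of $\tS_V$ \cite[Th\'eor\`eme 4.13]{Li14b}.

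\begin{lemma}[Cf.\ {\cite[VI.1.6--1.7]{MW16}}]\label{lem:phi}
The map $f\mapsto\phi_{\tS}(f)^b$ extends to a continuous map $\mathcal D(\tG_V)\to\cI(\tS_V)$.
\end{lemma}
\begin{proof}
The analogous statement at a single Archimedean place, without any finiteness condition, is in \cite[\S 5.2]{Li21} and \cite[V.1.2]{MW16}. At a finite place, the functions of given level and support form a finite-dimensional space.

Fix a level and a support for each $f_v$. By the splitting formula, $\phi_{\tS}(\bigotimes_vf_v)$ is a linear combination of the functions
\[ \bigotimes_{v\in V}\phi^{\tS^v}_{\tS}(f_{v,\tilde Q^v}),\qquad Q^v\in\cP(S^v), \]
taken over families $S^v\in\cL(S)$ such that $\bigoplus_v\fa_S^{S^v}\to\fa_S^G$ is an isomorphism. On the support of the factor at $v$, the value of $H_{S^v}$ stays in a fixed compact set. If $\sum_vH_S(\gamma_v)$ also lies in the support of $b$, the isomorphism forces every $H_S(\gamma_v)$ into a fixed compact set. We may thus insert a fixed cut-off $b_v\circ H_S$ in each factor. The resulting multilinear map is continuous by the local statement, and it extends to $\mathcal D(\tG_V)$ by the kernel theorem.
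\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
We prove (i) by induction on $\dim G$. By definition \cite[\S 13.1]{Li21},
\[ I_{\tL}(\pi^{\tL}_{V,\lambda},0,f)=J_{\tL}(\pi^{\tL}_{V,\lambda},0,f)-\sum_{S\in\cL(L),\ S\neq G}I^{\tS}_{\tL}\bigl(\pi^{\tL}_{V,\lambda},0,\phi_{\tS}(f)\bigr). \]
The last distribution is concentrated at $H_S=0$, so $\phi_{\tS}(f)$ can be replaced by $\phi_{\tS}(f)^b$. The coefficients $a^{\tM}_{\disc}(\pi)$ and $r^{\tL}_{\tM}$ do not depend on the ambient group. Hence
\[ p^{\tG}(f)\leq q^{\tG}(f)+\sum_{S\neq G}p^{\tS}\bigl(\phi_{\tS}(f)^b\bigr),\qquad f\in\mathcal H(\tG_V). \]
The right-hand side is dominated by a continuous seminorm on $\mathcal D(\tG_V)$, by \eqref{eq:q}, Lemma \ref{lem:phi} and induction. The same reasoning, with the third bound of Lemma \ref{lem:three}, applies to each weighted character separately. So all terms extend continuously, and the bound persists by Fatou's lemma.

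Each extended weighted character annihilates the commutators $f*g-g*f$, by density. It is therefore an invariant distribution, and factors through $\cI(\tG_V)$; see \cite[\S 2.4]{Li21}. This proves (i).

Now let $H$ be a linear group in our class. Arthur's stabilization \cite{Ar03} gives
\begin{equation}\label{eq:Arthur}
S^H_\nu(f)=I^H_\nu(f)-\sum_{H'\neq H}\iota(H,H')\sum_{\nu'\mapsto\nu}S^{H'}_{\nu'}(f^{H'}),
\end{equation}
where $H'$ runs over the proper elliptic endoscopic data. Transfer is continuous and preserves finiteness under maximal compact subgroups \cite[I.4, IV.3]{MW16}. We have $\sum_\nu|I^H_\nu|\leq p^H$. By (i) and induction on $\dim H$, the $S^H_\nu$ extend continuously and $\sum_\nu|S^H_\nu|$ is a continuous seminorm. The extensions are still stable. Indeed, by the trace Paley--Wiener theorems \cite[IV.1--IV.2]{MW16}, the $K$-finite elements are dense in the kernel of the map from $\cI(H(F_V))$ to stable orbital integrals.

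The metaplectic transfer $f\mapsto f^!$ has the same two properties \cite[\S 3.8]{Li21}. Thus $\sum_\nu|S^{G^!}_\nu(f^!)|$ is a continuous seminorm on $\mathcal D(\tG_V)$. The identity \eqref{eq:Li1} extends by density, and may be summed over $\nu$ in any order.
\end{proof}

\section{The discrete part beyond compact support}\label{sec:discrete}
We return to the metaplectic covering $\tG$ of $G=\Sp(W)$, with the standard maximal compact subgroups $K_v$. All representations of $\tG$ are genuine. The plan is to expand the stable side into standard characters, bound their exponents and coefficients, and estimate each of them on $\mathscr C_\Phi(\tG)$.

\subsection{The weight}
Identify $\fa_0^*$ with $\R^n$, so that the half-sum of positive roots for the Borel subgroup $B$ is $\rho=(n,\dots,1)$. For $\eta\in\R^n$, put
\[ \Xi_{v,\eta}(x):=\int_{K_v}e^{\lr{\eta+\rho,H_B(kx)}}\dd k,\qquad\Phi_v:=\Xi_{v,\varrho},\qquad\Phi:=\prod_v\Phi_v . \]
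Let $\mathfrak P$ be the convex hull of the Weyl orbit of $\varrho=(n-\frac12,\dots,\frac12)$. The function $\eta\mapsto\Xi_{v,\eta}(x)$ is convex and Weyl-invariant. Hence
\begin{equation}\label{eq:convex}
\Xi_{v,\eta}\leq\Phi_v\leq\Xi_{v,-\rho}=1\qquad\text{for }\eta\in\mathfrak P .
\end{equation}
Also $\Phi(x^{-1})=\Phi(x)$, since the Weyl group contains $-1$.

The functions of a given level in $\mathscr C_\Phi(\tG)$ form a Fr\'echet space, with seminorms $\int|Y*f*Y'|\,\Phi$ for $Y,Y'\in\mathcal U(\mathfrak g_\infty)$. The $\tK$-finite functions of compact support are dense in it. To see this, multiply by the cut-offs $\beta*\mathbf 1_{C_j}*\beta$, where $\beta\geq0$ is a test function on $G(\A)$ of integral $1$, bi-invariant under the image of the level, and the compact sets $C_j$ exhaust $G(\A)$. These cut-offs have uniformly bounded two-sided derivatives. Then expand in $\tK$-types.

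\subsection{Standard characters}
Let $H$ be either $\tG$ or a product of split odd orthogonal groups of total rank $n$. In both cases $\fa_0^*=\R^n$. Fix $V\supset V_{\mathrm{ram}}$. A \emph{standard representation} of $H$ will mean a product $\Pi=\bigotimes_vI_{P_v}(\sigma_v\otimes e^{\eta_v})$, where $\sigma_v$ is irreducible and tempered and $\eta_v$ is real, subject to the following conditions.
\begin{itemize}
\item For $v\in V$, the exponent $\eta_v$ is strictly dominant for $P_v$.
\item For $v\notin V$, the factor is an unramified principal series, which we identify with its Satake parameter.
\end{itemize}
We call $\Pi$ \emph{$\varrho$-bounded} if $\eta_v\in\mathfrak P$ for all $v$. Test functions will be spherical outside $V$.

\begin{lemma}\label{lem:standard}
Let $\Pi$ be a $\varrho$-bounded standard representation of $\tG$. For $\tK$-finite vectors $u$ and $u'$, whose $\tK$-translates span spaces of dimensions $d(u)$ and $d(u')$,
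\begin{equation}\label{eq:coef}
|\lr{\Pi(x)u,u'}|\leq d(u)\,d(u')\,\|u\|\,\|u'\|\,\Phi(x).
\end{equation}
This remains true without the dominance condition. For each level and each $k$, there is a continuous seminorm $p_k$ on $\mathscr C_\Phi(\tG)$, independent of $\Pi$, such that
\[ |\Tr\Pi(f)|\leq(1+\|\nu_\Pi\|)^{-k}p_k(f). \]
\end{lemma}
\begin{proof}
We use Herz's majorization. At each place, the tempered representation $\sigma_v$ satisfies the bound of \cite[Theorem 2]{CHH88}: a coefficient between $K$-finite unit vectors is at most Harish-Chandra's function $\Xi^M$ times the square root of the product of the two dimensions. The proof there uses only the Iwasawa decomposition and the amenability of a minimal parabolic subgroup, so it applies to coverings.

View $u$ as a function on $\tK$. Its values have norm at most $d(u)^{1/2}\|u\|$, and lie in a $\tK\cap\tM$-stable space of dimension at most $d(u)$. Insert the tempered bound into the integral over $K$ which defines $\lr{\Pi(x)u,u'}$. By induction in stages for spherical functions, the result is $d(u)d(u')\|u\|\|u'\|\prod_v\Xi_{v,\eta_v}(x_v)$. Now \eqref{eq:convex} gives \eqref{eq:coef}.

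At a fixed level, the $\tau$-isotypic part of $\Pi$ has dimension $O((\dim\tau)^2)$, uniformly in $\Pi$, by the embeddings used in Lemma \ref{lem:local}. By \eqref{eq:coef}, its contribution to $\Tr\Pi(f)$ is at most a fixed power of $\dim\tau$ times $C\int|f|\Phi$. Apply this to $Z*(1+\Cas_K)^l*f$, with $Z$ in the center of $\mathcal U(\mathfrak g_\infty)$. The contribution is then multiplied by $Z(\nu_\Pi)(1+\Cas_K(\tau))^l$. Finitely many $Z$ suffice to dominate $(1+\|\nu_\Pi\|)^k$, and the sum over $\tau$ converges for large $l$. The estimate extends from compactly supported $f$ by density.
\end{proof}

\subsection{The stable side}
\begin{definition}
A formal sum $\sum_\Pi d(\Pi)\Pi$ of standard characters of $H$ is \emph{moderate} if it involves only $\varrho$-bounded $\Pi$ and satisfies the following condition. For every finite set $\mathfrak B$ of Bernstein components at the finite places of $V$, there is $N$ such that
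\[ \sum_{\Pi\text{ in }\mathfrak B,\ \|\nu_\Pi\|\leq X}|d(\Pi)|\leq X^N . \]
\end{definition}

By Lemma \ref{lem:standard}, a moderate sum for $\tG$ converges absolutely on the functions in $\mathscr C_\Phi(\tG)$ which are spherical outside $V$, and is continuous there. Indeed, a level meets only finitely many Bernstein components.

In what follows, $I^H_{\disc}$ and $S^H_{\disc}$ denote the formal sums over all $\nu$ and $c^V$ of the parts unramified outside $V$.

\begin{lemma}\label{lem:linear}
If $H$ is linear, then $I^H_{\disc}$ is moderate.
\end{lemma}
\begin{proof}
This is a combination of unitary irreducible representations $\pi$. Their Langlands exponents lie in the convex hull of the Weyl orbit of $\rho_H$, by \cite[IV.5.2, XI.3.3]{BW00}. This hull is contained in $\mathfrak P$, because the coordinates of $\rho_H$ in decreasing order are bounded by those of $\varrho$. The standard characters in the expansion of $\pi_V$ have exponents below that of $\pi_V$ in the dominance order \cite[IV.4.13, XI.2.13]{BW00}. So they are $\varrho$-bounded. They have the same infinitesimal character and cuspidal support as $\pi_V$.

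Let $\pi$ lie in $\mathfrak B$ with $\|\nu_\pi\|\leq X$. It has fixed vectors under a level depending only on $\mathfrak B$. Its lowest $K_\infty$-types have norm $O(X)$ \cite{Vo81}, so it has a $\Delta$-eigenvalue of size $X^{O(1)}$. By Lemma \ref{lem:three}, the sum of $|a^H_{\disc}(\pi)|$ over these $\pi$ is $X^{O(1)}$.

It remains to bound the coefficients in the expansion of $\pi_v$, for $v\in V$. The irreducible representations with a given infinitesimal character, or a given cuspidal support, are bounded in number. Their multiplicities in the standard representations form a unitriangular matrix of bounded size. If $v$ is finite, its entries are at most the order of the Weyl group. If $v$ is Archimedean, they are at most the dimension of a lowest $K_v$-type, which is $X^{O(1)}$. The entries of the inverse matrix are therefore $X^{O(1)}$.
\end{proof}

For linear $H$ and an $L$-parameter $\phi$ of $H(F_V)$, let $S\Theta_\phi$ be the sum of the standard characters attached to the packet of $\phi$. We include a Satake parameter outside $V$ in the datum $\phi$. We need two known results.
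\begin{itemize}
\item Each $S^H_{\disc,\nu,c^V}$ is a stable virtual character of finite length \cite[\S 3.4, Theorem 4.1.2]{Ar13}. It is thus a linear combination of the $S\Theta_\phi$; see \cite[\S 2.6]{Li21}. We write $S^H_{\disc}=\sum_\phi b^H(\phi)\,S\Theta_\phi$.

\item Let $H'$ be an elliptic endoscopic group of $H$, where $H=\tG$ is allowed, and let $\phi'$ have image $\phi$. The transfer of $S\Theta_{\phi'}$ is a linear combination, with coefficients of absolute value $1$, of the standard characters attached to $\phi$. There are at most $2^{n|V|}$ of them. The tempered case is \cite[Theorem 2.2.1]{Ar13} for linear $H$ and \cite{Luo20} for $\tG$; see also \cite[\S 1]{Li24}. The general case follows by parabolic induction. Outside $V$ one uses the spherical fundamental lemma \cite[\S 3.11]{Li21}.
\end{itemize}

\begin{proposition}\label{prop:moderate}
For linear $H$, the sum $S^H_{\disc}$ is moderate. For each $\mathbf G^!$, the transfer of $S^{G^!}_{\disc}$ to $\tG$ is moderate, even before like terms are collected.
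\end{proposition}
\begin{proof}
We first show that transfer preserves moderateness of a sum $\sum_{\phi'}b(\phi')S\Theta_{\phi'}$. Distinct packets are disjoint, so $b(\phi')$ is the coefficient of every standard character attached to $\phi'$. Transfer preserves exponents up to the Weyl group, and norms of infinitesimal characters up to a constant factor.

Fix $\mathfrak B$ on the target. It contains only finitely many families of representations induced from unramified twists of discrete series. So the parameters whose packets meet $\mathfrak B$ lie in finitely many families under unramified twisting. Each family has finitely many preimages among the families of parameters $\phi'$, and the standard characters attached to those lie in a finite set $\mathfrak B'$ of components. The sum of absolute values for $\mathfrak B$ is then at most $2^{n|V|}$ times the corresponding sum for $\mathfrak B'$, with $X$ replaced by $CX$.

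The first assertion now follows by induction on $\dim H$, from Lemma \ref{lem:linear} and the discrete version of \eqref{eq:Arthur}. The second is one more application of transfer.
\end{proof}

\subsection{End of stabilization}\label{sec:end}
For a function $f$ on $\tG$, put $f^\natural(x):=\sup_{k,k'\in\tK}|f(kxk')|$ and $\|f\|_\Phi:=\int f^\natural\,\Phi$. Since $\Phi$ is a spherical function and $(f*g)^\natural\leq f^\natural*g^\natural$, we have $\|f*g\|_\Phi\leq\|f\|_\Phi\|g\|_\Phi$. Also $\|f^*\|_\Phi=\|f\|_\Phi$. By Sobolev's inequality on $\tK\times\tK$, the norm $\|\cdot\|_\Phi$ is continuous on the functions of each level in $\mathscr C_\Phi(\tG)$.

\begin{proposition}\label{prop:norm}
Let $P\in\cP(M)$ and $\lambda\in i\fa_M^*$. The $\tK$-finite matrix coefficients of the irreducible genuine constituents of $\cI_P(\lambda)$ are $O(\Phi)$. For every anti-genuine $f\in C_c^\infty(\tG)$, we have $\|\cI_P(\lambda,f)\|\leq\|f\|_\Phi$.
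\end{proposition}
\begin{proof}
We claim that every local component of such a constituent $\pi$ is a subquotient of a representation induced from $\sigma\otimes e^\eta$, with $\sigma$ tempered and $\eta\in\mathfrak P$. We argue by induction on $n$, the case $n=0$ being trivial.

If $M\neq G$, then $\tM$ is a product of general linear groups and a smaller metaplectic group. For the former we use the bound on the exponents of unitary representations quoted in Lemma \ref{lem:linear}, and for the latter the inductive hypothesis. The resulting exponents lie in the convex hull of the $W^M_0$-orbit of the half-sum of positive roots of the corresponding Levi subgroup of $\SO(2n+1)$. That hull is contained in $\mathfrak P$.

If $M=G$, choose $V$ so that $\pi$ is unramified outside $V$. Its multiplicity in the discrete spectrum is its coefficient in $I_{\disc}$, minus its coefficient in the terms of \eqref{eq:fine} with $L=G$ and $M\neq G$. So $\pi$ occurs either in those terms, which have just been treated, or in $I_{\disc}$. In the second case, \eqref{eq:Li2} and Proposition \ref{prop:moderate} show that $\pi$ is a subquotient of a $\varrho$-bounded standard representation. This proves the claim.

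By \eqref{eq:coef}, each $\tK$-finite vector $u$ of $\pi$ satisfies $|\lr{\pi(x)u,u}|\leq C_u\Phi(x)$. We conclude by the spectral radius argument of \cite{CHH88}. For all $k\geq1$,
\[ \lr{\pi(f^**f)^ku,u}\leq C_u\|(f^**f)^{*k}\|_\Phi\leq C_u\|f\|_\Phi^{2k}. \]
The spectral measure of $\pi(f^**f)$ with respect to $u$ is thus supported in $[0,\|f\|_\Phi^2]$. These vectors $u$ are dense, so $\|\pi(f)\|\leq\|f\|_\Phi$.
\end{proof}

The operators $\cI_P(\lambda,f)$ are therefore defined for all $f\in\mathscr C_\Phi(\tG)$, and their $\tK$-finite matrix coefficients are absolutely convergent integrals. The first inequality in Theorem \ref{thm:covers}(d) holds for these $f$, with the same proof. In particular, $I_{\disc}(f)$ is defined by the terms $L=G$ of \eqref{eq:fine}, summed over all $\chi$.

Given $f\in\mathscr C_\Phi(\tG)$, choose $V$ so that $f$ is spherical outside $V$. For a $\varrho$-bounded parameter $\phi$ of $G^!$, define $f^!(\phi)$ to be the value at $f$ of the transfer of $S\Theta_\phi$. This makes sense by Lemma \ref{lem:standard}. When $f$ has compact support, it equals $S\Theta_\phi(f^!)$ for the geometric transfer $f^!$, so we have the unique continuous extension of that functional.

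\begin{theorem}\label{thm:disc}
For every $f\in\mathscr C_\Phi(\tG)$, the operator $R_{\disc}(f)$ is of trace class, and
\[ I_{\disc}(f)=\sum_{\mathbf G^!}\iota(\tG,G^!)\sum_\phi b^{G^!}(\phi)\,f^!(\phi). \]
At each level, the trace norms of the terms of $I_{\disc}(f)$ and the sums $\sum_\phi|b^{G^!}(\phi)f^!(\phi)|$ are bounded by a continuous seminorm.
\end{theorem}
\begin{proof}
The bound for the left-hand side follows from Theorem \ref{thm:covers}(d) and Proposition \ref{prop:norm}. The bound for the right-hand side follows from Proposition \ref{prop:moderate} and Lemma \ref{lem:standard}.

By density, it remains to check the identity for $\tK$-finite $f$ of compact support. We may assume $f=f_V\otimes f^V$, with $f^V$ in the spherical Hecke algebra. Multiply \eqref{eq:Li2} by the Satake transform of $f^V$ at $c^V$, and sum over $\nu$ and $c^V$. The summation is legitimate by absolute convergence.
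\end{proof}

\subsection{Optimality}
Let $\omega_v^+$ be the even Weil representation of $\tG_v$. The representation $\bigotimes_v\omega_v^+$ occurs in the discrete spectrum, where it is realized by elementary theta series. Put $\omega_V:=\bigotimes_{v\in V}\omega_v^+$. We view functions on $\tG_V$ as functions on $\tG$, by tensoring with the unit of the spherical Hecke algebra outside $V$.

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[(i)] There are $\tK_V$-finite vectors $e_1,\dots,e_r$ of $\omega_V$ such that $\Phi(x)$ and $\sum_{i,j}|\lr{\omega_V(x)e_i,e_j}|$ are bounded by constant multiples of each other on $\tG_V$.
\item[(ii)] Let $1\leq p<\infty$, and fix a sufficiently small level at the finite places of $V$. Let $\mathscr C^p$ be the Fr\'echet space of anti-genuine functions of that level on $\tG_V$ whose two-sided derivatives all lie in $L^p$. If $p<4n/(4n-1)$, then $\mathscr C^p$ embeds continuously in $\mathscr C_\Phi(\tG)$. Otherwise $f\mapsto R_{\disc}(f)$ has no continuous extension to $\mathscr C^p$, even for the weak operator topology.
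\end{itemize}
\end{proposition}

By (i), a smooth function of finite level on $\tG_V$ lies in $\mathscr C_\Phi(\tG)$ exactly when the integrals defining the action of its derivatives on $\omega_V$ converge absolutely.

\begin{proof}
Fix $v\in V$, and let $a$ be the element of the split torus with coordinates $|a_1|_v\geq\dots\geq|a_n|_v\geq1$. Rewriting the integral over $K_v$ as one over the opposite unipotent radical $\bar U$ gives
\[ \Phi_v(a)=c\,e^{\lr{\varrho-\rho,H_B(a)}}\int_{\bar U(F_v)}e^{\lr{\varrho+\rho,H_B(\bar u)}}\,e^{\lr{\rho-\varrho,H_B(a\bar ua^{-1})}}\dd\bar u . \]
The last factor is at most $1$, since $\rho-\varrho=(\frac12,\dots,\frac12)$ is dominant. The remaining integral converges, since $\varrho$ is strictly dominant. Hence $\Phi_v(a)\leq C\prod_i|a_i|_v^{-1/2}$.

In the Schr\"odinger model, let $u$ be the Gaussian if $v$ is Archimedean, and the characteristic function of $\mathfrak o_v^n$ otherwise. A direct computation shows that $|\lr{\omega_v^+(a)u,u}|$ is comparable to $\prod_i|a_i|_v^{-1/2}$. Let $(e_i)_i$ be an orthonormal basis of the span of the $\tK_V$-translates of the tensor product of these vectors. By the Cartan decomposition, $\Phi\leq C\sum_{i,j}|\lr{\omega_V(\cdot)e_i,e_j}|$. The opposite inequality is contained in Proposition \ref{prop:norm}. This proves (i), and shows that $\Phi_v(a)$ is comparable to $\prod_i|a_i|_v^{-1/2}$.

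The integration formula for the Cartan decomposition now shows that $\Phi_v\in L^q$ if and only if
\[ \int_{t_1\geq\dots\geq t_n\geq0}\exp\Bigl(\sum_i\bigl(2(n-i+1)-\tfrac q2\bigr)t_i\Bigr)\dd t<\infty, \]
that is, if and only if $q>4n$. Let $p'$ be the exponent conjugate to $p$. Then $p'>4n$ is equivalent to $p<4n/(4n-1)$, and in this range H\"older's inequality gives the embedding.

Conversely, suppose that $R_{\disc}$ extends continuously to $\mathscr C^p$. Since $\omega_V$ is irreducible and admissible, there is $\beta\in\mathcal H(\tG_V)$ such that $\omega_V(\beta)$ and its adjoint fix all the $e_i$. Take the level small enough for $\beta$. For every continuous anti-genuine $g$ of compact support, each seminorm of $\beta*g*\beta$ in $\mathscr C^p$ is $O(\|g\|_{L^p})$. Therefore
\[ \Bigl|\int g(x)\lr{\omega_V(x)e_i,e_j}\dd x\Bigr|=\bigl|\lr{\omega_V(\beta*g*\beta)e_i,e_j}\bigr|\leq C\|g\|_{L^p}. \]
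So these coefficients lie in $L^{p'}$. By (i), $\Phi$ lies in $L^{p'}$ on $\tG_V$, whence $p'>4n$.
\end{proof}

\end{document}
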